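\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{lem}[tw]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Ho}{\mathrm{H}_1}

\begin{document}

\title[Mapping class groups and two--sided loops]
{Generators and abelianizations of nonorientable mapping class groups via two--sided loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Stukow's theorems on generating sets and abelianizations of the
mapping class groups of a nonorientable surface of genus at least three, with any number
of punctures and boundary components. Each of the two results is reduced directly to the
case of a closed surface without punctures.
\end{abstract}

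\maketitle

\section{Introduction}
Throughout, $N=N_{g,s}^n$ is a compact connected nonorientable surface of genus $g\geq 3$,
with boundary components $u_1,\dots,u_s$ and with marked interior points $z_1,\dots,z_n$,
called punctures. An index $s$ or $n$ equal to zero is dropped. The \emph{mapping class
group} $\M(N)$ consists of the isotopy classes of diffeomorphisms which fix $\partial N$
pointwise and permute the punctures.

This group acts on the $2n$ local orientations at the punctures, which gives an epimorphism
onto the group $\zz_2\wr S_n$ of signed permutations. We call its kernel $\PM^+(N)$. For
$0\leq k\leq n$, the classes which fix every puncture and keep the local orientations at
$z_1,\dots,z_k$ form the group $\PM^k(N)$. Thus $\PM^n(N)=\PM^+(N)$ and
$\PM^k(N)/\PM^+(N)\cong\zz_2^{n-k}$.

\subsection{Background}
Building on work of Lickorish \cite{Lick}, Chillingworth \cite{Chil} gave finitely many
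generators for $\M(N_g)$. Korkmaz determined the abelianization of this group \cite{Kork1}
and went on to treat punctured surfaces \cite{Kork2}. For all $g\geq3$, Stukow \cite{St}
found generators for $\PM^k(N_{g,s}^n)$ and $\M(N_{g,s}^n)$ and computed their
abelianizations. He starts from Korkmaz's generators for punctured surfaces and applies the
Reidemeister--Schreier method, removing eight families of new generators by computations
with curves. He then studies the homology class of each type of generator in turn.

The smaller generating sets of \cite{StTw,PawSt} are derived from those of \cite{St}.
Generators and abelianizations of $\M(N_{g,s})$ can also be extracted from the presentations
of Paris and Szepietowski \cite{PS} and of Kobayashi and Omori \cite{KO}, but these are much
harder theorems.

\subsection{Main results}
We reprove all four main results of \cite{St}. The generating sets (Theorems 5.2 and 5.3
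there) are Theorems \ref{tw:gen:bd} and \ref{tw:gen:full} below. The abelianizations
(Theorems 6.21 and 6.22 there) are Theorem \ref{tw:hom}, which is a special case of a
formula for every group between $\PM^+(N)$ and $\M(N)$. Apart from the standard facts of
Section \ref{sec:pre}, we quote only the theorems of Chillingworth and Korkmaz about
$\M(N_g)$.

Forgetting a puncture with a fixed local orientation has as kernel the group $\pi^+$ of
two--sided loops, and both proofs work inside this group. For generators, we apply van
Kampen's theorem to the orientation double cover and use one lemma on each of its two
halves. This replaces the Reidemeister--Schreier computation. For homology, we show that
$\pi^+$ lies in the commutator subgroup. After that only boundary twists have to be examined,
and a comparison of orders ends the proof. In particular, Section \ref{sec:hom} uses no
generating set and can be read right after Section \ref{sec:pre}.

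Several ingredients are borrowed. Induction by forgetting punctures is Birman's method
\cite{Bir}; it is applied to nonorientable surfaces in \cite{Kork2,PS,KO}. Producing new
puncture slides by twisting old ones is familiar from the orientable case, cf.\ Chapter 4 of
\cite{FM}. Lemma \ref{lem:good} and the homomorphisms $\Phi$ and $\Upsilon_j$ appear in
\cite{St}. Lemma \ref{lem:torus} reflects a known relation for a torus with holes, cf.\
\cite{Kork3}. Its inductive step is that of Lemma 6.14 of \cite{St}, which is combined with
the one--holed torus relation, for $g=3$, in \cite{StTw}. Whatever we take from
\cite{St,StTw} is proved here.

\section{Preliminaries}\label{sec:pre}
A \emph{circle} is a simple closed curve missing the punctures. For a two--sided circle $c$,
we write $t_c$ for a Dehn twist about $c$. Its direction depends on an orientation of a
neighbourhood of $c$, which we specify only when it matters. We have
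$ht_ch^{-1}=t_{h(c)}^{\pm1}$ for every diffeomorphism $h$. If $c$ bounds a disc with at most
one puncture or an unpunctured M\"obius strip, then $t_c=1$ \cite{Ep}.

We need two relations among right twists on an oriented unpunctured subsurface \cite{FM}. On
a torus with one hole $q$ we have $t_q=(t_at_b)^6$, where $a$ and $b$ are circles crossing
once. On a sphere with four holes we have the \emph{lantern relation}: the product of the
four boundary twists is a product of twists about three circles, which split the holes into
pairs in the three possible ways.

\begin{prop}\label{prop:ext}
Let two compact connected nonorientable surfaces (of any genus) have the same Euler
characteristic and the same numbers of boundary components and of punctures. Then a
diffeomorphism between them can be prescribed arbitrarily on the boundary and on small discs
about the punctures.
\end{prop}
\begin{proof}
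The classification of surfaces gives a diffeomorphism which matches the boundary components
and the discs as required. Sliding one of them along a one--sided loop reverses it and does
not affect the others. So the orientations can be corrected one at a time, and an isotopy
does the rest.
\end{proof}

For $N=N_g^n$ with $n\geq1$, put
\[\pi=\pi_1(N_g\setminus\{z_1,\dots,z_{n-1}\},z_n),\]
and let $\pi^+$ be the subgroup of index two formed by the two--sided (that is, orientation
preserving) loops. Let $p(\gamma)$ be the slide of $z_n$ along $\gamma\in\pi$. Loops are
multiplied from left to right, so that $p(\gamma\gamma')=p(\gamma')p(\gamma)$. For
$h\in\PM^0(N)$ we have $hp(\gamma)h^{-1}=p(h(\gamma))$. If $\gamma$ is simple and
two--sided, then $p(\gamma)$ is a product of two twists, about the boundary circles of a
regular neighbourhood of $\gamma$.

A slide $p(\gamma)$ keeps the local orientations at $z_1,\dots,z_{n-1}$, and it keeps the one
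at $z_n$ exactly when $\gamma\in\pi^+$. Hence the Birman exact sequence (\cite{Bir}; see
Section 2.3 of \cite{PS} for nonorientable surfaces) reads as follows.

\begin{prop}\label{prop:birman}
Forgetting $z_n$ gives an epimorphism
\[\PM^k(N_g^n)\to\PM^{\min(k,n-1)}(N_g^{n-1}).\]
Its kernel is $p(\pi)$ if $k<n$, and $p(\pi^+)$ if $k=n$. \qed
\end{prop}

For the boundary we use the usual capping sequence \cite{StCom}.

\begin{prop}\label{prop:cap}
Capping each boundary component with a once punctured disc, and listing the new punctures
first, gives an epimorphism
\[\PM^k(N_{g,s}^n)\to\PM^{s+k}(N_g^{s+n}).\]
Its kernel is generated by $t_{u_1},\dots,t_{u_s}$. \qed
\end{prop}

\section{Generators for a surface without boundary}\label{sec:gen}
Write $g=2r+1$ or $g=2r+2$. Let $D$ be a planar disc with $r$ holes in a horizontal row. Its
double $F$ is a closed orientable surface made of a front and a back copy of $D$. Let $a_i$
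be the rim of the $i$th hole. The following disjoint arcs in $D$ double to circles in $F$
(Figure \ref{fig}):
\begin{itemize}
\item $b_i$ and $d_i$, for $1\leq i\leq r$, from the $i$th hole to the top and to the bottom
edge;
\item $c_i$, for $1\leq i<r$, from the $i$th hole to the next one;
\item $e_0=b_1,e_1,\dots,e_n=d_1$ (if $n\geq1$), in anticlockwise order, from the first hole
to the outer edge;
\item $\ell$, only for even $g$, from the last hole to the right edge.
\end{itemize}
To obtain $N_g^n$, put $z_j$ on the front between $e_{j-1}$ and $e_j$, and insert $g-2r$
crosscaps on the front to the right of $b_r\cup d_r$. If there are two, the first is below
$\ell$ and the second is above it.

\begin{figure}[h]
\begin{tikzpicture}[scale=0.95,font=\small]
\draw[rounded corners=14pt] (0,-2) rectangle (11,2);
\draw[very thick] (3,0) circle (0.5) (6,0) circle (0.5);
\draw[very thick] (3,0.5)--(3,2) (2.53,0.17)--(0,1.09) (2.53,-0.17)--(0,-1.09)
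  (3.5,0)--(5.5,0) (6.5,0)--(11,0);
\draw (3,-0.5)--(3,-2) (6,0.5)--(6,2) (6,-0.5)--(6,-2);
\draw[fill=gray!50] (9,-1.3) circle (0.3) (9,1.3) circle (0.3);
\draw[dashed] (9,-1)--(1.6,-1.3)--(9,-1.6);
\draw[thick,dotted] (1.6,-1.3)--(5.65,-0.35);
\fill (1.6,1.3) circle (2pt) (0.8,0) circle (2pt) (1.6,-1.3) circle (2pt);
\node[left] at (1.6,1.3) {$z_1$}; \node[left] at (0.8,0) {$z_2$};
\node[left] at (1.6,-1.3) {$z_3$};
\node at (3,0) {$a_1$}; \node at (6,0) {$a_2$};
\node[above] at (3,2) {$b_1=e_0$}; \node[below] at (3,-2) {$d_1=e_3$};
\node[above] at (6,2) {$b_2$}; \node[below] at (6,-2) {$d_2$};
\node[left] at (0,1.09) {$e_1$}; \node[left] at (0,-1.09) {$e_2$};
\node[above] at (4.5,0) {$c_1$}; \node[above] at (10.3,0) {$\ell$};
\node at (4.1,-0.45) {$\delta_3$}; \node at (7.6,-0.8) {$\alpha_3$};
\end{tikzpicture}
\caption{The front of $N_6^3$, with $\Gamma_3$ in bold.}\label{fig}
\end{figure}

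For even $g$ there are two further disjoint circles to the right of $b_r\cup d_r$, each
passing once through each crosscap. The circle $b_{r+1}$ stays in a disc on the front which
contains both crosscaps. The circle $c_r$ runs on the front from $a_r$ through the crosscaps
to the right edge, and returns along the back. Let $\CC$ be the set of all the circles
$a_i,b_i,c_i,d_i,e_j$.

\begin{tw}[Chillingworth \cite{Chil}; see also \cite{Kork2}]\label{tw:chil}
For $n=0$, the twists about the circles of $\CC$ and a suitable crosscap slide $y$ generate
$\M(N_g)$. \qed
\end{tw}

Fix any such $y$, with support disjoint from the punctures. For even $g$ put
$\lambda=t_{a_r}(\ell)$, and let
\[X=\begin{cases}
\{t_c\mid c\in\CC\}\cup\{y\}&\text{if $g$ is odd},\\
\{t_c\mid c\in\CC\}\cup\{y,t_\lambda\}&\text{if $g$ is even}.
\end{cases}\]

A \emph{tree of circles} is a finite union of two--sided circles, any two of which are
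disjoint or cross once, whose intersection graph is a tree. For $1\leq j\leq n$, the circles
\[a_1,\dots,a_r,\quad c_1,\dots,c_{r-1},\quad e_0,\dots,e_{j-1},\quad
\text{and $\ell$ if $g$ is even}\]
form such a tree $\Gamma_j$. Starting at $z_j$, draw two curves on the front, which run below
the holes and pass the later punctures always on the same side. The simple loop $\alpha_j$
goes once through the first crosscap and returns alongside itself. The arc $\delta_j$ stays
to the left of $d_r$ and ends on $a_r$. Apart from the end of $\delta_j$, both curves miss
$\Gamma_j$.

Let $v_j$ be the slide of $z_j$ along $\alpha_j$. Let $\nu_j$ be the circle obtained by
pushing $a_r$ along $\delta_j$ across $z_j$, and put $f_j=v_j(\nu_j)$. In other words, $f_j$
is $a_r$ pushed through the first crosscap and then across $z_j$. (In \cite{St} the curves
are defined by drawings. Our descriptions of $f_j$ and $\lambda$ are read off from the
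identities in Sections 4.1 and 4.4 there; the proof does not use those identities.)

\begin{tw}\label{tw:gen}
For $g\geq3$ and $0\leq k\leq n$, the group $\PM^k(N_g^n)$ is generated by
\[X\cup\{t_{f_1},\dots,t_{f_k},v_{k+1},\dots,v_n\}.\]
\end{tw}

Suppose that a loop $\gamma\in\pi$ crosses a two--sided circle $c$ exactly once, and let
$\eta$ be the part of $\gamma$ before the crossing. Then
$t_c(\gamma)=\eta c^{\pm1}\eta^{-1}\gamma$, and so
\begin{equation}\label{eq:cross}
p(\eta c\eta^{-1})\in\langle t_c,p(\gamma)\rangle.
\end{equation}
This observation can be iterated along a tree.

\begin{lem}\label{lem:tree}
Let $\Gamma$ be a tree of circles. Let $\delta$ be an arc from $z_n$ to a circle $a$ of
$\Gamma$, which meets $a$ only at its end and misses the other circles and punctures. Let
$\nu$ be obtained by pushing $a$ along $\delta$ across $z_n$. If a group $K$ contains $t_\nu$
and the twists about the circles of $\Gamma$, then $p(\gamma)\in K$ for every loop $\gamma$
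in $\delta\cup\Gamma$.
\end{lem}
\begin{proof}
Take $a$ as the root of the tree. We claim that each circle $c$ of $\Gamma$ is reached by a
path $\eta_c$, lying in the union of $\delta$ and the ancestors of $c$, such that
$p(\eta_cc\eta_c^{-1})\in K$. For the root take $\eta_a=\delta$: the slide is then a product
of twists about $a$ and $\nu$. If the claim holds for $c$, then a child $c'$ of $c$ misses
$\eta_c$. So it crosses $\eta_cc\eta_c^{-1}$ exactly once, and \eqref{eq:cross} gives the
claim for $c'$. The loops $\eta_cc\eta_c^{-1}$ generate $\pi_1(\delta\cup\Gamma,z_n)$,
because $\delta\cup\Gamma$ is built from $\delta$ by attaching the circles in turn, each at
one point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tw:gen}]
We use induction on $n$, starting from Theorem \ref{tw:chil}. Let $n\geq1$, and let
$K\leq\PM^k(N_g^n)$ be generated by the listed elements. By the inductive hypothesis, $K$
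maps onto the target in Proposition \ref{prop:birman}, so we have to show that $K$ contains
the kernel. It suffices to prove $p(\pi^+)\subset K$, since for $k<n$ the group $K$ also
contains the slide $v_n$ along a one--sided loop.

Cut $N_g\setminus\{z_1,\dots,z_{n-1}\}$ along the cores of the crosscaps to get an orientable
surface $S\subset F$, and let $P\leq\pi$ be the image of $\pi_1(S,z_n)$. The group $\pi^+$ is
the fundamental group of the orientation double cover, which consists of two copies of $S$
glued along one or two circles. A lift of $\alpha_n^{-1}$ joins the base points of the two
copies and crosses the gluing locus once. By van Kampen's theorem, $\pi^+$ is generated by
\begin{enumerate}
\item the subgroup $P$,
\item the subgroup $\alpha_n^{-1}P\alpha_n$,
\item for even $g$, any one loop passing exactly once through each crosscap.
\end{enumerate}

The arcs defining $\Gamma_n$ cut $D$ into discs, each of which meets the outer edge in one
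arc. Hence the components of $F\setminus\Gamma_n$ are discs, one around each of
$z_1,\dots,z_{n-1}$ and one around each crosscap. Thus $S$ deformation retracts onto
$\Gamma_n$, and for any arc $\delta\subset S$ from $z_n$ to $\Gamma_n$ the loops in
$\delta\cup\Gamma_n$ represent all of $P$. Moreover, $K$ contains the twists about all
circles of $\Gamma_n$, as $\ell=t_{a_r}^{-1}(\lambda)$. We now take the three items in turn.

(1) The circle $e_n$ is obtained by pushing $e_{n-1}$ across $z_n$ along a short arc. So
Lemma \ref{lem:tree} gives $p(P)\subset K$.

(2) We need $v_np(P)v_n^{-1}\subset K$. For $k<n$ this follows from (1), as $v_n\in K$. For
$k=n$, the group $v_n^{-1}Kv_n$ contains $t_{\nu_n}$, because $t_{f_n}\in K$. It also
contains the twists about the circles of $\Gamma_n$, because these circles miss $\alpha_n$.
So Lemma \ref{lem:tree}, with the arc $\delta_n$, gives $p(P)\subset v_n^{-1}Kv_n$.

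(3) The loop $\delta_na_r\delta_n^{-1}$ lies in $S$ and crosses $c_r$ once. By (1) and
\eqref{eq:cross}, we have $p(\eta c_r\eta^{-1})\in K$ for a path $\eta$ in the interior of
$S$. The loop $\eta c_r\eta^{-1}$ passes exactly once through each crosscap.
\end{proof}

\section{Generators for a surface with boundary}
In this section $N_{g,s}^n$ is the model of $N_g^{s+n}$ with small open discs about
$z_1,\dots,z_s$ removed, so its punctures are $z_{s+1},\dots,z_{s+n}$. The generators of
$\PM^{s+k}(N_g^{s+n})$ from Theorem \ref{tw:gen} are supported off these discs. Proposition
\ref{prop:cap} therefore gives the next result.

\begin{tw}\label{tw:gen:bd}
For $g\geq3$ and $0\leq k\leq n$, the group $\PM^k(N_{g,s}^n)$ is generated by $X$, the twists
$t_{u_1},\dots,t_{u_s}$ and $t_{f_1},\dots,t_{f_{s+k}}$, and the slides
$v_{s+k+1},\dots,v_{s+n}$. \qed
\end{tw}

Let $\sigma_j$ be the half twist along the short arc from $z_j$ to $z_{j+1}$ on the front.

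\begin{tw}\label{tw:gen:full}
For $g\geq3$ and $n\geq2$, the group $\M(N_{g,s}^n)$ is generated by $X$, the twists
$t_{u_1},\dots,t_{u_s}$ and $t_{f_1},\dots,t_{f_s}$, the slide $v_{s+1}$, and
$\sigma_{s+1},\dots,\sigma_{s+n-1}$.
\end{tw}
\begin{proof}
One of $\sigma_j^{\pm1}$ takes $\alpha_j$ to $\alpha_{j+1}$, and so conjugates $v_j$ to
$v_{j+1}$. By Theorem \ref{tw:gen:bd}, the subgroup generated by the listed elements contains
$\PM^0(N_{g,s}^n)$. It also realises every permutation of the punctures.
\end{proof}

\section{Homological results}\label{sec:hom}
Let $N=N_{g,s}^n$, and write $[f]$ for the class of $f$ in the additive group
$\Ho(\PM^+(N))$. Recall that for an epimorphism of groups $A\to B$ with kernel $C$, the
sequence $C\to\Ho(A)\to\Ho(B)\to0$ is exact.

\subsection{Classes of nonseparating twists}
Call a circle, or a simple loop, \emph{good} if it is two--sided and its complement is
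connected and nonorientable. A nonseparating circle of an orientable subsurface is good: it
is nonseparating in some one--holed torus, and the complement of that torus in $N$ must be
nonorientable.

\begin{lem}\label{lem:good}
All twists about good circles, in either direction, have the same class $\tau$. In
particular $2\tau=0$.
\end{lem}
\begin{proof}
Take oriented annuli about two good circles, and an orientation preserving diffeomorphism
between them. By Proposition \ref{prop:ext}, applied to their complements, it extends to an
element of $\PM^+(N)$. This element conjugates one twist to the other.
\end{proof}

\subsection{Classes of slides along two--sided loops}
\begin{lem}\label{lem:slide}
If $s=0$ and $n\geq1$, then $[p(\gamma)]=0$ for every $\gamma\in\pi^+$.
\end{lem}
\begin{proof}
The slide along a good loop is a product of two twists about good circles, and so is each of
its conjugates in $\M(N)$. All of these have class $2\tau=0$. Hence it is enough to show that
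the normal closure of the good loops in $\pi$, which lies in $\pi^+$, has index at most two.

View $N$ as a sphere with $g$ crosscaps. Take the standard generators $x_1,\dots,x_g$,
$w_1,\dots,w_{n-1}$ of $\pi$, arranged in this cyclic order at the base point, where $x_i$
passes through the $i$th crosscap and $w_l$ encircles $z_l$. The elements
\[x_ix_j\quad(i<j)\qquad\text{and}\qquad x_1x_2w_l\]
are represented by simple loops, which pass once through each of two crosscaps and miss the
others. As $g\geq3$, these loops are good. Setting them equal to $1$ gives $w_l=1$, then
$x_j=x_1^{-1}$ for $j>1$, and finally $x_1^{-2}=x_2x_3=1$. So the quotient has order at most
two.
\end{proof}

Let $\Phi\colon\M(N)\to\Ho(\M(N_g))$ be induced by capping the boundary with discs and
forgetting the punctures.

\begin{prop}\label{prop:ker}
The map $\Ho(\PM^+(N))\to\Ho(\M(N_g))$ induced by $\Phi$ is onto, and its kernel is generated
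by $[t_{u_1}],\dots,[t_{u_s}]$.
\end{prop}
\begin{proof}
Consider the epimorphisms
\[\PM^+(N)\to\PM^+(N_g^{s+n})\to\PM^+(N_g^{s+n-1})\to\dots\to\M(N_g).\]
The kernel of the first is generated by the boundary twists (Proposition \ref{prop:cap}).
Each of the others induces an isomorphism on $\Ho$, by Proposition \ref{prop:birman} and
Lemma \ref{lem:slide}.
\end{proof}

\subsection{Classes of boundary twists}
\begin{lem}\label{lem:torus}
Let $T\subset N$ be an oriented unpunctured torus with holes $q_1,\dots,q_m$. Then the right
twists about them satisfy $[t_{q_1}]+\dots+[t_{q_m}]=0$.
\end{lem}
\begin{proof}
For $m=1$ we have $[t_{q_1}]=[(t_at_b)^6]=12\tau=0$. For $m>1$, take a four--holed sphere in
$T$ bounded by $q_1$, $q_2$ and two nonseparating circles of $T$. One of the three inner
circles of its lantern relation, say $q$, bounds a pair of pants with $q_1$ and $q_2$. The
other two are nonseparating in $T$. Hence
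\[[t_{q_1}]+[t_{q_2}]+2\tau=[t_q]+2\tau.\]
Remove the pair of pants from $T$ and apply induction.
\end{proof}

\begin{lem}\label{lem:bd}
We have $[t_{u_1}]+\dots+[t_{u_s}]=0$, and $2[t_{u_j}]=0$ for every $j$. If $g\geq5$, then
$[t_{u_j}]=0$.
\end{lem}
\begin{proof}
View $N$ as a torus with $g-2$ crosscaps, $s$ holes and $n$ punctures. Remove M\"obius strips
about the crosscaps and discs about the punctures, and orient the remaining holed torus $T$.
The twists about the new holes are trivial, so Lemma \ref{lem:torus} gives
$\sum_i[t_{u_i}]=0$. By Proposition \ref{prop:ext}, some diffeomorphism $h$ of $N$ reverses
$u_j$ and fixes the other boundary components pointwise. The torus $h(T)$ gives the same
relation with the sign of $[t_{u_j}]$ changed. Subtracting, we get $2[t_{u_j}]=0$.

If $g\geq5$, view $N$ as an orientable surface of genus two with $g-4\geq1$ crosscaps, $s$
holes and $n$ punctures added. Place all of these except $u_j$ inside a nonseparating
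annulus. The rest of the surface is a torus with three holes, bounded by $u_j$ and two good
circles. So Lemma \ref{lem:torus} gives $[t_{u_j}]+2\tau=0$.
\end{proof}

\subsection{Main theorems}
The closed case is the following.

\begin{tw}[Korkmaz \cite{Kork1}]\label{tw:kork}
The group $\Ho(\M(N_g))$ is $\zz_2^2$ for $g=3,5,6$, is $\zz_2^3$ for $g=4$, and is $\zz_2$
for $g\geq7$. For $g=5,6$, a twist about a good circle has nonzero class. \qed
\end{tw}

Put $\mu=s-1$ if $g\in\{3,4\}$ and $s\geq1$, and put $\mu=0$ otherwise.

\begin{tw}\label{tw:split}
Let $g\geq3$, let $\PM^+(N)\leq G\leq\M(N)$, and let $Q=G/\PM^+(N)$. Then
\[\Ho(G)\cong\zz_2^\mu\oplus\Ho(\M(N_g))\oplus\Ho(Q).\]
\end{tw}
\begin{proof}
Let $A$ be the finite abelian group on the right. By Lemma \ref{lem:bd}, the kernel in
Proposition \ref{prop:ker} has order at most $2^\mu$. Therefore
\[|\Ho(G)|\leq|\Ho(\PM^+(N))|\cdot|\Ho(Q)|\leq|A|,\]
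and it suffices to find an epimorphism $G\to A$.

For $1\leq j\leq\mu$, join $u_j$ to $u_s$ by an annulus, cap the other boundary components
with discs and forget the punctures. The result is a closed nonorientable surface of genus
$g+2\in\{5,6\}$ in which $u_j$ is good. Extending diffeomorphisms by the identity and using
Theorem \ref{tw:kork}, we get a homomorphism
\[\Upsilon_j\colon G\to\M(N_{g+2})\to\zz_2\]
with $\Upsilon_j(t_{u_j})=1$ and $\Upsilon_j(t_{u_i})=0$ for $i\neq j,s$.

Map $G$ to the three summands of $A$ by $(\Upsilon_1,\dots,\Upsilon_\mu)$, by $\Phi$, and by
the natural projection. The twists $t_{u_1},\dots,t_{u_\mu}$ go to a basis of the first
summand. Since $\Phi$ is already onto on $\PM^+(N)$, the image of $\PM^+(N)$ is the sum of the
first two summands. Finally, $G$ projects onto the third. So the map is onto.
\end{proof}

\begin{tw}\label{tw:hom}
Let $N=N_{g,s}^n$ with $g\geq3$. Then
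\begin{align*}
\Ho(\PM^k(N))&\cong\zz_2^{d+n-k}&&\text{for $0\leq k\leq n$},\\
\Ho(\M(N))&\cong\zz_2^{d+2}&&\text{for $n\geq2$},
\end{align*}
where
\[d=\begin{cases}
2&\text{if $g=3$, $s=0$},\\
s+1&\text{if $g=3$, $s\geq1$},\\
3&\text{if $g=4$, $s=0$},\\
s+2&\text{if $g=4$, $s\geq1$},\\
2&\text{if $g=5,6$},\\
1&\text{if $g\geq7$}.
\end{cases}\]
\end{tw}
\begin{proof}
By Theorem \ref{tw:kork}, the first two summands in Theorem \ref{tw:split} add up to
$\zz_2^d$. For $G=\PM^k(N)$ we have $Q=\zz_2^{n-k}$. For $G=\M(N)$ we have $Q=\zz_2\wr S_n$,
whose abelianization is $\zz_2\oplus\Ho(S_n)=\zz_2^2$ when $n\geq2$.
\end{proof}

\end{document}
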